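\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\seps}{\sqrt\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\title{A short derivation of the effective paraxial wave equation in randomly layered media with long-range correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

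\maketitle

\begin{abstract}
Gomez showed that the front of a high-frequency beam crossing a randomly layered medium with long-range correlations has a deterministic limit, governed by a paraxial wave equation with memory. We give a short proof that uses no diffusion approximation. After the travel time is removed, the transmission coefficient is analytic in the upper half-plane and obeys a uniform exponential bound there, so its limit is determined on the imaginary axis. On that axis its logarithm is asymptotically quadratic in the medium, and the ergodic theorem identifies the limit. The proof gives almost sure convergence, and applies to all stationary ergodic fluctuations with a finite fourth moment.
\end{abstract}

\section{Introduction}

Waves crossing finely layered rock or biological tissue often lose amplitude at a rate that behaves like a noninteger power of the frequency. One explanation involves no dissipation. Multiple scattering moves energy from the front of a pulse to its incoherent tail, and O'Doherty and Anstey \cite{oda} observed that the resulting deformation of the front is governed by the autocorrelation of the medium. When this autocorrelation decays like $|z|^{-\gamma}$ with $\gamma\in(0,1)$, the attenuation at low frequency is proportional to $|\omega|^{1+\gamma}$.

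For mixing media there are two standard proofs of this pulse stabilization, both presented in \cite[Chapter 8]{fouque}. One applies stochastic averaging to a time-domain integral equation for the front \cite{bpw}. The other takes a joint diffusion limit at several real frequencies and computes moments \cite{clouet}. For long-range correlations, Garnier and S\o lna \cite{gs1,gs2} followed the first route in one dimension, and Marty and S\o lna \cite{marty} treated a weaker scaling in which only a random time shift survives. Gomez \cite{gomez} followed the second route for a beam in three dimensions, with fluctuations built from Ornstein--Uhlenbeck processes. His proof truncates the propagator, establishes tightness, identifies a martingale problem by means of three correctors, and applies It\^o's formula to the limiting diffusion. We know of no other proof of his theorem.

Our purpose is to remove these steps. A diffusion appears because the transmission coefficient stays random at each real frequency. The front, however, depends only on averages over frequencies, and these can be computed at complex frequencies, where a law of large numbers holds. Let $F_\eta(k)$ be the transmission coefficient of $u''+k^2(1+\eta)u=0$, with the first-order travel time removed. The proof rests on two elementary facts:
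\[
|F_\eta(k)|\le e^{\frac12\|\eta\|_2^2\Im k}\quad(\Im k\ge0),
\qquad\text{and}\qquad
F_\eta(i\sigma)=e^{\frac\sigma2\|w\|_2^2}\quad(\sigma>0),
\]
where $w'=\sigma(\eta-2w-w^2)$ and $w(0)=0$. This equation is damped, so $w^2$ can be neglected however long the medium is. Then $\|w\|_2^2$ is a Laplace transform of the empirical autocorrelation of $\eta$. The inequality carries the limit back to the real axis. The decay rate of the correlations is never used.

Several ingredients have earlier sources. The reduction to one dimension and the random time frame are those of \cite{fouque,gs1,gomez}. Closest in spirit is the work of Berlyand and Burridge \cite{berlyand}, who estimate the error made in describing the pulse by the autocorrelation alone. Removing the linear term from the logarithm of a transmission coefficient, and comparing the rest with its quadratic term on the imaginary axis, is a familiar device in integrable equations \cite{kvz,koch}. Function theory in the half-plane is applied to wave fronts in strings by Bessonov and Denisov \cite{bessonov}. Our contribution is to obtain pulse stabilization by these means.

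Section \ref{sec:model} sets up the model and Section \ref{sec:results} states the results. Section \ref{sec:coef} introduces the transmission coefficient and states a deterministic limit theorem for it. The convergence of the front is deduced in Section \ref{sec:proofmain}, and the deterministic theorem is proved in Section \ref{sec:proofdet}. Appendix \ref{app:pde} treats the limiting equation. Appendix \ref{app:sup}, on which nothing else depends, treats convergence in the supremum norm.

\section{The wave model}\label{sec:model}

\subsection{Random wave equation}

Fix $c_0,L>0$. For $(t,\bx,z)\in\R\times\R^2\times\R$ we consider
\begin{equation}\label{eq:wave}
\Delta p_\eps-\frac1{c_0^2}\Big(1+\nu_\eps\Big(\frac z\eps\Big)\1_{(0,L)}(z)\Big)\partial_t^2p_\eps
=\Psi\Big(\frac t\eps,\frac\bx\seps\Big)\delta'(z),
\qquad \nu_\eps:=\Theta(\seps\,V).
\end{equation}
The function $\Theta$ is smooth and odd, with $\sup|\Theta|<1$. Writing $\theta:=\Theta'(0)$, we therefore have
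\begin{equation}\label{eq:Theta}
|\Theta(t)|\le C|t|,\qquad |\Theta(t)-\theta t|\le C\min(t^2,|t|^3).
\end{equation}
We use the Fourier transform
\[
\hat f(\omega,\kappa)=\iint f(s,\by)e^{i\omega(s-\kappa\cdot\by)}ds\,d\by,
\qquad
f(s,\by)=\frac1{(2\pi)^3}\iint\hat f(\omega,\kappa)e^{-i\omega(s-\kappa\cdot\by)}\omega^2d\omega\,d\kappa.
\]
As in \cite[Section 5]{gomez}, $\Psi$ is a Schwartz function, $\hat\Psi$ has compact support in $\{\omega\ne0\}$, and $p_\eps$ is the solution whose Fourier modes are outgoing on both sides of the slab.

\subsection{The random fluctuations}

We assume only that
\begin{equation}\label{eq:hyp}
V\text{ is real, measurable, centered, stationary and ergodic, with }\E[V(0)^4]<\infty.
\end{equation}
Let $R(h):=\E[V(0)V(h)]$ and
\[
\Gamma(\omega):=2\int_0^\infty R(h)e^{2i\omega h/c_0}dh,\qquad\Im\omega>0.
\]
By Bochner's theorem $\Re\Gamma\ge0$. By Fatou's theorem, $\Gamma$ therefore has a finite vertical limit at almost every real $\omega$. We write this limit as $\Gamma(\omega)=\Gamma_c(\omega)+i\Gamma_s(\omega)$.

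The process of \cite{gomez}, which we call the \emph{Gaussian model}, is
\begin{equation}\label{eq:V}
V(x)=\int_{-\infty}^x\int_Se^{-\fg(q)(x-x')}B(dx',dq),\qquad\fg(q)=\mu|q|^{2\beta}.
\end{equation}
Here $\mu,\beta>0$, $S$ is a bounded interval centered at $0$, and $B$ is a Gaussian white noise with intensity $2\fg(q)\varrho(q)\,dx'dq$. The weight is $\varrho(q)=a(q)|q|^{-2\alpha}$, with $\alpha<1/2$ and $a\ge0$ smooth and bounded, $a(0)>0$. In this case
\begin{equation}\label{eq:RGamma}
R(h)=\int_Se^{-\fg(q)|h|}\varrho(q)dq,\qquad
\Gamma(\omega)=2\int_S\frac{\varrho(q)\,dq}{\fg(q)-2i\omega/c_0}.
\end{equation}
Thus $\Gamma$ is smooth on $\R\setminus\{0\}$ and $|\omega\Gamma(\omega)|\le c_0R(0)$. For $\omega\ne0$, $\Gamma_c$ and $\Gamma_s$ are the improper integrals $2\int_0^\infty R(h)\cos(2\omega h/c_0)dh$ and $2\int_0^\infty R(h)\sin(2\omega h/c_0)dh$. The covariance decays like $|h|^{-\gamma}$ with $\gamma=(1-2\alpha)/(2\beta)$. A stationary Gaussian process whose covariance is continuous and tends to zero is ergodic \cite{maruyama}, so \eqref{eq:hyp} holds for every $\gamma>0$.

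\section{The main results}\label{sec:results}

The wave-front is observed at $z=L$ around a random travel time:
\[
p^L_{tr,\eps}(s,\by):=p_\eps\big(T^0_\eps+\eps s,\seps\,\by,L\big),
\qquad
T^0_\eps:=\frac L{c_0}+\frac1{2c_0}\int_0^L\nu_\eps(z/\eps)dz.
\]
The space $\calC(\R\times\R^2)$ has its usual topology of uniform convergence on compact sets. Let $\calS_0$ be the space of Schwartz functions with $\int\phi(s,\by)ds=0$ for all $\by$, and let $\calS_0'$ be the space of tempered distributions restricted to $\calS_0$, with the weak topology.

\begin{theorem}\label{th:main}
Define the kernel $\calK$ by
\begin{equation}\label{eq:K}
\hat\calK(\omega,\kappa,z):=e^{-\theta^2\omega^2(\Gamma_c(\omega)+i\Gamma_s(\omega))z/(8c_0^2)}\,e^{-i\omega c_0|\kappa|^2z/2}.
\end{equation}
\begin{enumerate}
\item[(i)] Under \eqref{eq:hyp}, as $\eps\to0$, the front $p^L_{tr,\eps}$ converges in $\calC(\R\times\R^2)$, almost surely and hence in probability, to
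\[
p^L_{tr}:=\tfrac12\,\calK(\cdot,\cdot,L)\ast\Psi.
\]
\item[(ii)] In the Gaussian model, $\calK$ belongs to $\calC^0_z([0,\infty),\calS_0')\cap\calC^1_z((0,\infty),\calS_0')$ and solves
\begin{equation}\label{eq:parax}
\partial^2_{sz}\calK-\frac{c_0}2\Delta_\by\calK-\calI(\calK)=0,\qquad\calK(s,\by,0)=\delta(s)\delta(\by),
\end{equation}
where
\[
\calI(\psi)(s):=\frac{\theta^2}{8c_0}\int_{-\infty}^sR\Big(\frac{c_0(s-s')}2\Big)\partial_s^3\psi(s')ds'.
\]
In this class the solution is unique up to polynomials in $s$. In particular, $\calK$ is the only solution whose Fourier transform is a locally integrable function for each $z$.
\end{enumerate}
\end{theorem}

For the Gaussian model and convergence in probability this is \cite[Theorem 3.1]{gomez}, with the same front, kernel and limit. Three points in the arXiv text of \cite{gomez} need correction, and we have corrected them above.

\begin{enumerate}
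\item The source is printed there with $\delta(z)$, but the mode amplitudes used in the proof are those produced by $\delta'(z)$. With $\delta(z)$, formula \eqref{eq:rep} below is multiplied by $\eps/(ik)$. Our proof then gives the limit of $\eps^{-1}p^L_{tr,\eps}$, with $c_0\hat\Psi/(i\omega)$ in place of $\hat\Psi$.
\item The equation is printed with $+\frac{c_0}2\Delta_\by$, and with $8c_0^2$ in $\calI$. The kernel \eqref{eq:K} requires the sign and the constant given here.
\item Uniqueness in $\calS_0'$ is asserted there without reservation. However, $sz^2+z|\by|^2/c_0$ solves the equation, vanishes at $z=0$, and is not zero in $\calS_0'$. (For the other sign of the Laplacian, take $sz^2-z|\by|^2/c_0$.) So polynomials in $s$ have to be excepted.
\end{enumerate}

The proof in \cite{gomez} is written with a supremum over all of $\R\times\R^2$. The convergence also holds in that stronger sense.

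\begin{proposition}\label{prop:sup}
In the Gaussian model, $\E\big[\sup_{\R\times\R^2}|p^L_{tr,\eps}-p^L_{tr}|^4\big]\to0$ as $\eps\to0$.
\end{proposition}

\section{The transmission coefficient}\label{sec:coef}

\subsection{Definition and flux bound}

A \emph{profile} is a measurable function $\eta:\R\to[-1,1]$ with compact support in $[0,\infty)$. For $k\in\mathbb C$, let $(u,v)$ solve
\begin{equation}\label{eq:uv}
u'=-ikv,\qquad v'=-ik(1+\eta)u,\qquad u(0)=v(0)=1.
\end{equation}
Then $u''+k^2(1+\eta)u=0$, and $u=e^{-ikx}$ for $x\le0$. Both $u(x)$ and $v(x)$ are entire in $k$. Set
\begin{equation}\label{eq:F}
F(k,x):=\frac2{u(x)+v(x)}\exp\Big(-ik\int_0^x\Big(1+\frac\eta2\Big)\Big).
\end{equation}
To the right of the support of $\eta$ we have $(u+v)'=-ik(u+v)$, so $F(k,x)$ is constant in $x$. We call this constant $F_\eta(k)$.

\begin{lemma}\label{lem:flux}
For $\Im k\ge0$ and $x\ge0$ we have $\Re(u\bar v)\ge1$, $u+v\ne0$, and
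\[
|F(k,x)|\le e^{\frac12\|\eta\|_2^2\Im k}.
\]
In particular, $F_\eta$ is holomorphic in a neighborhood of the closed upper half-plane.
\end{lemma}

\begin{proof}
Let $n:=\sqrt{1+\eta}$ and $J:=\Re(u\bar v)$. By \eqref{eq:uv},
\[
J'=(\Im k)\big(|v|^2+n^2|u|^2\big)\ge2(\Im k)\,nJ,\qquad J(0)=1.
\]
Hence $\frac14|u+v|^2\ge J\ge\exp(2\Im k\int_0^xn)$. The bound on $F$ follows, because $1+\eta/2-n=(n-1)^2/2\le\eta^2/2$.
\end{proof}

\subsection{Representation of the wave-front}

For $(\omega,\kappa)$ in the support of $\hat\Psi$, put
\begin{equation}\label{eq:param}
\ell:=\frac L\eps,\qquad\lambda_\eps:=\sqrt{1-\eps c_0^2|\kappa|^2},\qquad
k:=\frac{\omega\lambda_\eps}{c_0},\qquad\eta_\eps:=\lambda_\eps^{-2}\nu_\eps\1_{(0,\ell)}.
\end{equation}
Since $\sup|\Theta|<1$, the function $\eta_\eps$ is a profile for all $\eps$ below a deterministic threshold independent of $\kappa$. Let $P(x)$ be the Fourier transform in $(s,\by)$ of $p_\eps(\eps s,\seps\,\by,\eps x)$. Equation \eqref{eq:wave} becomes
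\[
P''+k^2(1+\eta_\eps)P=\hat\Psi\,\delta'(x).
\]
Thus $P$ jumps by $\hat\Psi$ at $0$ and $P'$ does not jump. The outgoing conditions say that $P$ is a multiple of $e^{-ikx}$ for $x<0$ and of $e^{ikx}$ for $x>\ell$.

The Wronskian $uP'-u'P$ vanishes for $x<0$, so it equals $ik\hat\Psi$ for $x>0$. At $x=\ell$ it equals $ik(u+v)P$. Therefore $P(\ell)=\hat\Psi/(u+v)(\ell)$. Multiplying by $e^{-i\omega T^0_\eps/\eps}$ and using \eqref{eq:F}, we obtain
\begin{equation}\label{eq:rep}
\hat p^L_{tr,\eps}=\tfrac12\hat\Psi\,\tau_\eps,\qquad
\tau_\eps(\omega,\kappa):=F_{\eta_\eps}\Big(\frac{\omega\lambda_\eps}{c_0}\Big)e^{i\omega\Phi_\eps(\kappa)},\qquad|\tau_\eps|\le1,
\end{equation}
where
\begin{equation}\label{eq:Phi}
\Phi_\eps(\kappa):=\frac{\lambda_\eps-1}{c_0\eps}\Big(L-\frac\eps{2\lambda_\eps}\int_0^\ell\nu_\eps\Big)
\underset{\eps\to0}{\longrightarrow}-\frac{c_0|\kappa|^2L}2.
\end{equation}
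This limit holds almost surely, for all $\kappa$ at once. Indeed $|\nu_\eps|\le C\seps|V|$, and $\eps\int_0^\ell|V|$ converges by Birkhoff's ergodic theorem.

\subsection{A deterministic limit theorem}

\begin{theorem}\label{th:det}
Let $(\eta_\eps)$ be any family of profiles such that, as $\eps\to0$,
\begin{equation}\label{eq:det}
\|\eta_\eps\|_2=O(1),\qquad\|\eta_\eps\|_4\to0,\qquad
\int\eta_\eps(x)\eta_\eps(x+h)dx\to\rho(h)\quad\text{for a.e. }h>0.
\end{equation}
Then, for $\Im k>0$,
\[
F_{\eta_\eps}(k)\to F_0(k):=\exp\Big(-\frac{k^2}4\int_0^\infty\rho(h)e^{2ikh}dh\Big).
\]
Moreover, $F_0$ has vertical limits $F_0(k+i0)$ at almost every real $k$, and
\[
\int_\R\phi(k)F_{\eta_\eps}(k)dk\to\int_\R\phi(k)F_0(k+i0)dk\qquad\text{for all }\phi\in L^1(\R).
\]
\end{theorem}

We prove this in Section \ref{sec:proofdet}, after showing how it yields the main result.

\section{The transmitted wave and proof of Theorem \ref{th:main}}\label{sec:proofmain}

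By Birkhoff's theorem and Fubini's theorem, almost every realization of $V$ satisfies
\[
\frac1X\int_0^XV^4\to\E[V(0)^4]\qquad\text{and}\qquad\frac1X\int_0^XV(x)V(x+h)dx\to R(h)
\]
as $X\to\infty$, for $h=0$ and for almost every $h>0$. Fix such a realization for which \eqref{eq:Phi} also holds. No further probability is needed.

Fix $\kappa$, and let $V_\eps:=\theta\seps\,V\1_{(0,\ell)}$. Then $\|V_\eps\|_2=O(1)$, and $\int V_\eps(x)V_\eps(x+h)dx\to\theta^2LR(h)$ for almost every $h>0$. By \eqref{eq:Theta}, the profiles \eqref{eq:param} satisfy
\[
\|\lambda_\eps^2\eta_\eps-V_\eps\|_2^2+\|\eta_\eps\|_4^4\le C\eps^2\int_0^\ell V^4=O(\eps).
\]
Since $\lambda_\eps\to1$, condition \eqref{eq:det} holds with $\rho=\theta^2LR$. For this $\rho$,
\[
F_0(\omega/c_0)=e^{-\theta^2\omega^2\Gamma(\omega)L/(8c_0^2)}.
\]

Let $\phi$ be continuous with compact support. The substitution $k=\omega\lambda_\eps/c_0$ gives
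\[
\int\phi(\omega)\tau_\eps(\omega,\kappa)d\omega=\int\phi_\eps(k)F_{\eta_\eps}(k)dk,
\qquad
\phi_\eps(k):=\frac{c_0}{\lambda_\eps}\phi\Big(\frac{c_0k}{\lambda_\eps}\Big)e^{ic_0k\Phi_\eps(\kappa)/\lambda_\eps}.
\]
By \eqref{eq:Phi} the functions $\phi_\eps$ converge in $L^1$, and $|F_{\eta_\eps}|\le1$ on $\R$. Theorem \ref{th:det} therefore gives
\[
\int\phi(\omega)\tau_\eps(\omega,\kappa)d\omega\to\int\phi(\omega)\hat\calK(\omega,\kappa,L)d\omega.
\]
Take $\phi(\omega)=\omega^2\hat\Psi(\omega,\kappa)e^{-i\omega(s-\kappa\cdot\by)}$ and integrate in $\kappa$. By \eqref{eq:rep} and dominated convergence, $p^L_{tr,\eps}(s,\by)\to p^L_{tr}(s,\by)$ for every $(s,\by)$. The gradients of $p^L_{tr,\eps}$ are uniformly bounded, since $|\tau_\eps|\le1$ and $\hat\Psi$ has compact support. Hence the convergence is uniform on compact sets, which proves (i).

Part (ii) concerns only the explicit kernel \eqref{eq:K}, and is checked in Appendix \ref{app:pde}.\qed

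\section{Proof of Theorem \ref{th:det}}\label{sec:proofdet}

\subsection{The imaginary axis}

Let $\eta$ be a profile and $k=i\sigma$ with $\sigma>0$. Then $u$ and $v$ are real, and $uv\ge1$ on $[0,\infty)$ by Lemma \ref{lem:flux}. So $w:=v/u-1$ is well defined there and $w>-1$. By \eqref{eq:uv},
\begin{equation}\label{eq:ric}
u'=\sigma(1+w)u,\qquad w'=\sigma\eta-\sigma(2+w)w,\qquad w(0)=0.
\end{equation}
Since $2+w\ge1$, variation of constants gives
\[
|w(x)|\le\sigma\int_0^xe^{-\sigma(x-x')}|\eta(x')|dx'.
\]
Thus $w$ decays exponentially, and $\|w\|_4\le\|\eta\|_4$ by Young's inequality. (We set $w=0$ for $x<0$.) As $u+v=(2+w)u$, the two equations in \eqref{eq:ric} give in turn
\[
F(i\sigma,x)=\frac2{2+w(x)}\exp\Big(\frac\sigma2\int_0^x(\eta-2w)\Big)
=\frac{2e^{w(x)/2}}{2+w(x)}\exp\Big(\frac\sigma2\int_0^xw^2\Big).
\]
Letting $x\to\infty$, we get
\begin{equation}\label{eq:identity}
F_\eta(i\sigma)=e^{\frac\sigma2\|w\|_2^2}.
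\end{equation}

Now let $g(x):=\sigma e^{-2\sigma x}\1_{x>0}$, so that $\|g\|_1=\frac12$. The equation for $w$ reads $w=g\ast\eta-g\ast w^2$, whence
\begin{equation}\label{eq:lin}
\|w-g\ast\eta\|_2\le\tfrac12\|w\|_4^2\le\tfrac12\|\eta\|_4^2.
\end{equation}
Since $\int g(x)g(x+h)dx=\frac\sigma4e^{-2\sigma|h|}$, we also have
\begin{equation}\label{eq:quad}
\|g\ast\eta\|_2^2=\frac\sigma2\int_0^\infty e^{-2\sigma h}\Big(\int\eta(x)\eta(x+h)dx\Big)dh.
\end{equation}
Take $\eta=\eta_\eps$. The inner integral in \eqref{eq:quad} is bounded by $\|\eta_\eps\|_2^2$, so dominated convergence applies. By \eqref{eq:det} and \eqref{eq:identity}--\eqref{eq:quad},
\begin{equation}\label{eq:axis}
F_{\eta_\eps}(i\sigma)\to\exp\Big(\frac{\sigma^2}4\int_0^\infty e^{-2\sigma h}\rho(h)dh\Big)=F_0(i\sigma)\qquad\text{for all }\sigma>0.
\end{equation}

\subsection{Return to the real axis}

We use two classical facts on the upper half-plane. The first is Vitali's theorem: a bounded sequence of holomorphic functions that converges on a set with an interior accumulation point converges locally uniformly. The second is Fatou's theorem \cite[Chapter I]{garnett}: a bounded holomorphic function $f$ has vertical limits $f(k)$ at almost every real $k$, and $f(\cdot+i\sigma)=\calP_\sigma\ast f$, where $\calP_\sigma(k)=\sigma/(\pi(k^2+\sigma^2))$.

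Choose $M$ with $\|\eta_\eps\|_2^2\le2M$ for small $\eps$, and set
\[
f_\eps(k):=e^{iMk}F_{\eta_\eps}(k),\qquad f_0(k):=e^{iMk}F_0(k).
\]
Lemma \ref{lem:flux} gives $|f_\eps|\le1$, and $f_0$ is holomorphic because $\rho$ is bounded. By \eqref{eq:axis} and Vitali's theorem, $f_\eps\to f_0$ in the open half-plane. In particular $|f_0|\le1$. For $\phi\in L^1(\R)$, write $\phi=\calP_\sigma\ast\phi+(\phi-\calP_\sigma\ast\phi)$. As $\calP_\sigma$ is even,
\[
\Big|\int_\R\phi\,(f_\eps-f_0)\Big|
\le\Big|\int_\R\phi(k)(f_\eps-f_0)(k+i\sigma)dk\Big|+2\|\phi-\calP_\sigma\ast\phi\|_1.
\]
The first term on the right tends to $0$ as $\eps\to0$, by dominated convergence. The second tends to $0$ as $\sigma\to0$. Replacing $\phi$ by $e^{-iMk}\phi$ completes the proof.\qed

\section*{Conclusion}

In the weak-coupling regime, the front is stable as soon as the medium satisfies the three deterministic conditions \eqref{eq:det}. Short-range and long-range correlations are handled by the same argument, and no Gaussian, Markov or mixing structure is required. For the convergence of the front, this removes the restriction on the noise model discussed in the conclusion of \cite{gomez}. The method uses the layering in an essential way, and it does not give the limiting law at a fixed real frequency, which is the subject of \cite[Theorem 6.1]{gomez}.

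\appendix

\section{Existence and uniqueness for \eqref{eq:parax}}\label{app:pde}

Write $\tilde f(\omega,\xi)$ for the Fourier transform in the ordinary variables $(\omega,\xi)=(\omega,\omega\kappa)$. Then
\[
\tilde\calK=e^{-zm},\qquad m(\omega,\xi):=\frac{\theta^2\omega^2\Gamma(\omega)}{8c_0^2}+\frac{ic_0|\xi|^2}{2\omega}.
\]
By \eqref{eq:RGamma}, $m$ is smooth on $\{\omega\ne0\}$, $\Re m\ge0$, and $|\omega m|\le C(\omega^2+|\xi|^2)$. Since $\int_0^\infty R(c_0s/2)e^{i\omega s}ds=\Gamma(\omega)/c_0$, the operator $\calI$ is the Fourier multiplier with symbol $i\theta^2\omega^3\Gamma(\omega)/(8c_0^2)$, and this is how it acts on distributions. The equation in \eqref{eq:parax}, for an unknown $U$, thus reads
\begin{equation}\label{eq:paraxF}
-i\omega(\partial_z+m)\tilde U=0.
\end{equation}

\paragraph{Existence.}
We have $|\tilde\calK|\le1$ and $\tilde\calK=1$ at $z=0$. If $\phi\in\calS_0$, then $\tilde\phi$ vanishes at $\omega=0$, so $\tilde\phi/\omega$ is a Schwartz function and $m\tilde\phi$ is integrable. Dominated convergence gives the stated regularity in $z$. It also shows that $\calK$ satisfies \eqref{eq:paraxF} against every Schwartz function.

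\paragraph{Uniqueness.}
We need \eqref{eq:paraxF} only on $\{\omega\ne0\}$, where it makes sense for every distribution. Let $U$ be the difference of two solutions, let $Z>0$, and let $\chi\in\calC_c^\infty(\{\omega\ne0\})$. The functions $e^{(z-Z)m}\chi$ are Fourier transforms of elements of $\calS_0$ that depend smoothly on $z$. Hence
\[
z\mapsto\big\langle\tilde U(z),e^{(z-Z)m}\chi\big\rangle
\]
is continuous on $[0,Z]$, vanishes at $0$, and has zero derivative by \eqref{eq:paraxF}. (The Banach--Steinhaus theorem justifies the product rule.) So $\langle\tilde U(Z),\chi\rangle=0$, and $\tilde U(Z)$ is supported in $\{\omega=0\}$. This means that $U(Z)$ is a polynomial in $s$ with coefficients in $\calS'(\R^2)$. If $\tilde U(Z)$ is a locally integrable function, it is zero.\qed

\section{Proof of Proposition \ref{prop:sup}}\label{app:sup}

Convergence on the whole space must exclude echoes at arbitrarily late times, which weak convergence in frequency does not detect. We compute moments at real frequencies, as in \cite{clouet}. We borrow the first corrector of the perturbed test function method \cite{kushner,gomez}. Because we apply it to bounded quantities, no truncation, tightness or martingale problem is needed.

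\begin{lemma}\label{lem:mom}
In the Gaussian model, if $\omega_j+\omega_l\ne0$ for all $1\le j\le l\le N$, then
\[
\E\prod_{j=1}^N\tau_\eps(\omega_j,\kappa_j)\to\prod_{j=1}^N\hat\calK(\omega_j,\kappa_j,L).
\]
\end{lemma}

\begin{proof}
For real $k$ let $r:=(u-v)/(u+v)$. Lemma \ref{lem:flux} gives $|r|\le1$ and $|F|\le1$, and \eqref{eq:uv} gives
\[
r'=2ikr+\frac{ik\eta}2(1+r)^2,\qquad\partial_xF=\frac{ik\eta}2\,rF.
\]
Let $r_j(x)$ and $F_j(x)$ correspond to $(\omega_j,\kappa_j)$ through \eqref{eq:param}. Set $\Pi:=\prod_jF_j$, $k_j:=\omega_j/c_0$ and $b_j:=\theta k_j/2$. In pathwise identities, $O(\eps^c)$ stands for a term bounded by $C\eps^c(1+|V(x)|^3)$. By \eqref{eq:Theta}, on $(0,\ell)$,
\[
\Pi'=i\seps\,V\sum_jb_jr_j\Pi+O(\eps^{3/2}),\qquad
(r_j\Pi)'=2ik_jr_j\Pi+i\seps\,VQ_j\Pi+O(\eps),
\]
where $Q_j:=b_j(1+r_j)^2+r_j\sum_lb_lr_l$.

\emph{The corrector.} Define the stationary Gaussian processes
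\[
Y_j(x):=\int_{-\infty}^x\int_S\frac{e^{-\fg(q)(x-x')}}{\fg(q)-2ik_j}B(dx',dq).
\]
By \eqref{eq:V} and \eqref{eq:RGamma}, $\E[VY_j]=\Gamma(\omega_j)/2$. By the stochastic Fubini theorem,
\[
dY_j=-(V+2ik_jY_j)dx+dM_j,\qquad M_j(x):=\int_0^x\int_S\frac{B(dx',dq)}{\fg(q)-2ik_j}.
\]
In the filtration of $B$, the process $M_j$ is a square-integrable martingale, and $r_j\Pi$ is adapted, bounded and absolutely continuous. In the product rule the terms of order $\seps$ cancel, leaving
\begin{equation}\label{eq:corr}
\frac d{dx}\E\Big[\Pi+i\seps\sum_jb_jY_jr_j\Pi\Big]=-\eps\sum_jb_j\E[VY_jQ_j\Pi]+O(\eps^{3/2}).
\end{equation}

\emph{Averaging.} Let $Z:=VY_j$, and let $G$ be one of $\Pi$, $r_j\Pi$, $r_jr_l\Pi$. Then $|G|\le1$ and $G'=i\Omega G+O(\seps)$ on $(0,\infty)$, with $\Omega=0$, $2k_j$, $2(k_j+k_l)$ respectively. By hypothesis, $\Omega=0$ only in the first case. It follows that $G(x+h)-e^{i\Omega h}G(x)$ has norm at most $Ch\seps$ in $L^2(\mathbb P)$. Shifting $x$ by $h$ and averaging over $h\in[0,H]$ gives, uniformly for $z\in[0,L]$,
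\[
\eps\int_0^{z/\eps}\E[ZG]dx=\eps\int_0^{z/\eps}\E[Z_HG]dx+O(H\seps),
\qquad Z_H(x):=\frac1H\int_0^He^{i\Omega h}Z(x+h)dh.
\]
All covariances at lag $h$ between $V$, $Y_j$ and $\overline{Y_j}$ are bounded by $CR(h)$. By Wick's formula, the covariance of $Z$ is then bounded by $CR(h)^2$, which tends to $0$. Hence $Z_H(x)\to\1_{\Omega=0}\,\Gamma(\omega_j)/2$ in $L^2(\mathbb P)$ as $H\to\infty$, uniformly in $x$.

Integrate \eqref{eq:corr} over $(0,z/\eps)$, and let $\eps\to0$ and then $H\to\infty$. Only the constant term $b_j$ of $Q_j$ contributes, so, uniformly on $[0,L]$,
\[
\E\,\Pi(z/\eps)=1-\Lambda\int_0^z\E\,\Pi(z'/\eps)dz'+o(1),
\qquad\Lambda:=\sum_j\frac{\theta^2\omega_j^2\Gamma(\omega_j)}{8c_0^2}.
\]
Gronwall's lemma gives $\E\,\Pi(\ell)\to e^{-\Lambda L}$. The lemma follows from \eqref{eq:rep} and \eqref{eq:Phi}.
\end{proof}

Now let $d_\eps:=p^L_{tr,\eps}-p^L_{tr}$. In the variable $\zeta=(\omega,\xi)$ of Appendix \ref{app:pde}, the transform $\tilde d_\eps=\frac12\hat\Psi\,(\tau_\eps-\hat\calK(\cdot,\cdot,L))$ is uniformly bounded and supported in a fixed compact set. Choose a Schwartz function $\chi$ with $\tilde\chi=1$ on this set. Then $d_\eps=\chi\ast d_\eps$, so $\|d_\eps\|_\infty\le\|\chi\|_{4/3}\|d_\eps\|_4$. Plancherel's formula for $d_\eps^2$ gives
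\[
\E\|d_\eps\|_4^4=C\iiint\E\Big[\tilde d_\eps(\zeta_1)\tilde d_\eps(\zeta_2)\overline{\tilde d_\eps(\zeta_3)\tilde d_\eps(\zeta_4)}\Big]d\zeta_1d\zeta_2d\zeta_3,
\qquad\zeta_4:=\zeta_1+\zeta_2-\zeta_3.
\]
Conjugating $\tau_\eps$ or $\hat\calK$ amounts to changing the sign of $\omega$. For almost every $(\zeta_1,\zeta_2,\zeta_3)$, the frequencies $\omega_1,\omega_2,-\omega_3,-\omega_4$ satisfy the hypothesis of Lemma \ref{lem:mom}. Expand the product of the four factors $\tau_\eps-\hat\calK$. By the lemma, each $\tau_\eps$ may be replaced by $\hat\calK$ in the limit, so the integrand tends to $0$. Dominated convergence completes the proof.\qed

\end{document}
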